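# Exotic families of diffeomorphisms of closed aspherical 4-manifolds in every degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** For all $n$ and $r$ we construct closed aspherical smooth 4-manifolds $M$, with word-hyperbolic fundamental group, such that for every $0\le k\le n$ the group $\pi_k\mathrm{Diff}(M)$ contains a copy of $\mathbb Z^r$ that is trivial both topologically and up to smooth pseudo-isotopy. The main step produces, in every degree, an exotic family supported on a compact 4-manifold that is homotopy equivalent to a graph.

## 1. Introduction

For a closed smooth manifold $M$, put
$$\mathcal E_k(M)=\ker\big(\pi_k\mathrm{Diff}(M)\to\pi_k\mathrm{Homeo}(M)\times\pi_k\widetilde{\mathrm{Diff}}(M)\big).$$
Here $\pi_k\widetilde{\mathrm{Diff}}(M)$ is the group of pseudo-isotopy classes of diffeomorphisms of $M\times D^k$ relative to the boundary.

**Previous results.** The best result for closed aspherical 4-manifolds is the main theorem of Konno, Lin, Mukherjee and Muñoz-Echániz [KLMM, Theorem 1.1]: infinitely many such $M$ have $\mathbb Z\subset\mathcal E_0(M)$.

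Kang, Park and Taniguchi [KPT] have since found an exotic diffeomorphism of every $\mathbb F_2$-homology 4-sphere, which includes some aspherical manifolds. It is supported in a ball and detected by a $\mathbb Z/2$-valued invariant. Budney–Gabai [BG] and Niu [Ni] found large groups of diffeomorphisms of negatively curved 4-manifolds, but these are topologically nontrivial.

Exotic classes in degrees $k\ge1$ were found on the 4-ball by Watanabe [Wt], and on stabilized simply connected manifolds by Auckly and Ruberman [AR]. To our knowledge none were known on closed aspherical 4-manifolds.

**Theorem A.** *For every $n\ge0$ there is a closed oriented aspherical smooth 4-manifold $M$, with word-hyperbolic fundamental group, that has finite covers $M'$ of arbitrarily large degree $d$ with*
$$\mathbb Z^d\subset\mathcal E_k(M')\qquad\text{for every }0\le k\le n.$$
*No nontrivial element of these subgroups is represented by diffeomorphisms supported in a ball, or in a regular neighborhood of a graph.*

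Covers of different degrees are not homotopy equivalent, because $M$ has positive simplicial volume [Mi]. So for all $n$ and $r$, infinitely many closed aspherical 4-manifolds have $\mathbb Z^r\subset\mathcal E_k$ for all $k\le n$. The case $n=0$, $r=1$ is the theorem of [KLMM]. We do not determine whether $\mathcal E_k$ can have infinite rank for a single aspherical 4-manifold.

Most of the work goes into the following compact model. We write $\mathrm{Diff}_\partial$ and $\mathrm{Homeo}_\partial$ for maps equal to the identity near the boundary.

**Theorem B.** *For every $k\ge0$ there are a closed 4-manifold $Z$, a compact connected codimension-zero submanifold $N\subset Z$, a genus-two surface $\Sigma$ with neighborhood $T=\Sigma\times D^2\subset\operatorname{int}N$, and a class $\alpha\in\pi_k\mathrm{Diff}_\partial(N)$ such that:*

1. *$N$ embeds in $S^4$, $N\simeq\Sigma\vee S^1\vee\dots\vee S^1$, and $[\Sigma]$ generates $H_2(N)$;*
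2. *$\alpha$ is trivial in $\pi_k\mathrm{Homeo}_\partial(N)$;*
3. *for every $q\ne0$, the restriction of $\alpha^q$ to $T$ is nontrivial in $\pi_k\mathrm{Emb}(T,Z)$, based at the inclusion.*

**Method.** Using a reflection to turn an exotic manifold into an exotic diffeomorphism is due to Ruberman [R], and raising the degree by commutators is due to Auckly–Ruberman [AR]. Their families are supported on pieces containing essential spheres. In degree zero, Krushkal, Mukherjee, Powell and Warren [KMPW] remove such spheres by Cerf theory. We use instead a join construction (§4), whose support is a plumbing of 1-handlebodies and so is aspherical in every degree. As in [DHHRS] and [KLMM], we pass to closed manifolds by the Davis reflection trick.

Our proof does not use the injectivity theorem [KLMM, Theorem 3.2], whose last step we were unable to follow. That step treats a diffeomorphism supported outside the fundamental chamber as supported in a ball once the other chambers have been embedded in balls. But the complement of the chamber also contains a collar of its boundary, into which a boundary Dehn twist can be pushed. We detect our classes on the closed surface $\Sigma$, so this issue does not arise.

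## 2. Tools

Four-manifolds are smooth, oriented and compact unless stated otherwise. Corners are rounded, and $A\setminus E$ denotes the closure of the complement. A *1-handlebody* is a disjoint union of balls with 1-handles attached. For a framed link $L\subset\partial E$, we write $E\cup h_L$ for the result of attaching 2-handles along $L$.

Let $S=S^2\times S^2$, and let $S^\circ$ be $S$ minus an open ball. Let $R\in\mathrm{Diff}_\partial(S^\circ)$ be the product of reflections of the two factors, isotoped to fix that ball. It acts on $H_2$ as $-1$.

### 2.1 Families

A *family on $E$ over $\Lambda$* is a smooth bundle of 4-manifolds over a compact manifold $\Lambda$, whose fiberwise boundary, with a collar, is identified with $\Lambda\times\partial E$. We require every fiber to be homeomorphic to $E$ relative to the boundary.

If $E\subset A$, gluing in $\Lambda\times(A\setminus E)$ makes it a family on $A$. Families $\xi,\xi'$ on disjoint submanifolds of $A$ give a family $\xi\times\xi'$ on $A$ over the product of their bases. The mapping torus of $R$ is a family $\rho$ on $S^\circ$ over $S^1$.

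For $j\ge1$, a family over $S^j$ with fiber $E$ at the base point has a clutching class in $\pi_{j-1}\mathrm{Diff}_\partial(E)$. This class is trivial exactly when the family extends over $D^{j+1}$. The same holds for topological families.

### 2.2 Seiberg–Witten invariants

Let $n\ge1$, and let $Z$ be closed and simply connected with $b^+(Z)\ge n+2$. Identify spin$^c$ structures with their first Chern classes. Fix one, $c$, of formal dimension $(c^2-2\chi-3\sigma)/4=-n$.

A *marking* of a family on $Z$ is a locally constant choice of classes $c_\lambda\in H^2(Z_\lambda)$, each corresponding to $c$ under some isometry. We use three facts.

**(SW1)** [R, LL, K]. A marked family over a closed $n$-manifold has an invariant $\mathrm{FSW}\in\mathbb Z/2$, additive under disjoint union and invariant under marked bordism. For homologically trivial classes in $\pi_{n-1}\mathrm{Diff}(Z)$, the invariant of the clutched family is the reduction of an integer-valued homomorphism $\mathrm{FSW}^{\mathbb Z}$.

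**(SW2)** [BK]. Suppose that $Z=X\#nS$ with $b^+(X)\ge2$, and that $c$ vanishes on the summands $S$. Then the family $\rho\times\dots\times\rho$ over the $n$-torus has $\mathrm{FSW}=\mathrm{SW}(X,c)\bmod2$. This is the Baraglia–Konno gluing formula: the bundle $H^+(\#nS)$ is the product of $n$ Möbius bundles, so its top Stiefel–Whitney class is nonzero.

**(SW3)** (Family adjunction inequality; see [B].) Let $\Sigma\times D^2\subset Z$, where $\Sigma$ has genus $g\ge1$ and $|c(\Sigma)|>2g-2$. Then $\mathrm{FSW}^{\mathbb Z}$ vanishes on classes represented by diffeomorphisms that fix $\Sigma\times D^2$ pointwise.

We recall the proof of (SW3). Choose fiberwise metrics containing a fixed cylinder $[0,\ell]\times S^1\times\Sigma$, where $S^1$ has length one and $\Sigma$ has constant curvature and area one. By the estimates of [KM], any unperturbed solution satisfies
$$4\pi^2c(\Sigma)^2\,\ell\le\|F_A\|_{L^2}^2\le4\pi^2(2g-2)^2\,\ell+\text{const}.$$
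The constant is independent of $\ell$ and uniform over the compact base. So for large $\ell$ there are no solutions, reducible or not.

**Canonical markings.** Let $E\subset Z$ have $H^2(E)=0$, and consider a family on $E$. For every fiber, the map $H_2(Z\setminus E)\to H_2(Z_\lambda)$ is onto. By unimodularity, its kernel is the radical of the intersection form. This identifies $H_2(Z_\lambda)$ with $H_2(Z)$, so $c$ determines a marking.

This marking is unchanged if $E$ is enlarged to another submanifold with $H^2=0$. It is preserved by any diffeomorphism that is supported outside $E$ and fixes $c$. In particular, products with $\rho$ are marked whenever $c$ vanishes on the relevant copies of $S^\circ$.

### 2.3 Two geometric lemmas

**Lemma 2.1** (Norman's trick [No]). *Let $\delta_1,\dots,\delta_m$ be generically immersed spheres, or proper discs with framed boundary, in a connected 4-manifold. Suppose that their (relative) normal Euler numbers are even. Let $S_1^\circ,\dots,S_m^\circ$ be disjoint copies of $S^\circ$ missing the $\delta_i$.*

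*Then there are disjoint embedded spheres or discs $\Delta_i$, with the same boundaries and with normal Euler number zero, such that $[\Delta_i]-[\delta_i]\in\sum_lH_2(S_l^\circ)$. Intersections with a given generic surface missing the $S_l^\circ$ can be kept unchanged.*

*Proof.* Add local kinks to make each normal Euler number zero. Tube $\delta_i$ to $S^2\times\mathrm{pt}\subset S^\circ_i$. Parallel copies of $\mathrm{pt}\times S^2\subset S^\circ_i$ now meet $\delta_i$ once and miss the other surfaces.

At each double point choose one sheet, lying on $\delta_i$ say. Tube the other sheet into one of these parallel copies along an arc in $\delta_i$. The arcs can be chosen disjoint from each other and from the given surface. This removes the double points and does not change the normal Euler numbers. ∎

A *sheet* of a 4-manifold $V$ is a subset $F\times D^2$, where $F$ is a connected oriented surface and $F\times\partial D^2\subset\partial V$. For example, the 2-handles of $E\cup h_L$ are sheets.

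**Lemma 2.2.** *Let $V^{\rm pl}$ be obtained from a possibly disconnected $V$ by plumbing distinct sheets together at pairs of points of opposite sign. Then $V^{\rm pl}$ is homotopy equivalent to $V$ with arcs attached.*

*Attaching 2-handles to $V^{\rm pl}$ along disjoint framed Whitney circles, one for each pair, gives $V$ with 1-handles attached. The corresponding Whitney moves deform the immersion $V\to V^{\rm pl}$ to the inclusion of $V$.*

*Proof.* A plumbing identifies two balls, which up to homotopy attaches an arc. Disjoint framed Whitney circles exist because the sheets are connected and the signs in each pair are opposite.

A neighborhood of a Whitney disc is a 4-ball meeting the two core surfaces in discs. After the Whitney move these are disjoint trivial discs, and the ball is a regular neighborhood of their union with an arc joining them. This arc is the core of the 1-handle. ∎

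## 3. The building blocks

Let $C$ be the Akbulut cork [A]. It is the contractible manifold given by a symmetric two-component link with one component dotted and the other 0-framed. Exchanging the dot and the zero gives a manifold $C'$ with $\partial C'=\partial C$. We use three standard properties.

* $C$ is Stein, and $\partial C$ contains a Legendrian knot $\gamma$ with $\mathrm{tb}(\gamma)=0$ that is smoothly slice in $C'$ [AM].
* $C\#S\cong C'\#S$ relative to the boundary. Both are obtained by giving both link components framing zero.
* $C$ and $C'$ are h-cobordant relative to the boundary, since the homotopy sphere $C\cup-C'$ bounds a contractible 5-manifold.

The next lemma is a finite-stage form of the construction of ribbon $\mathbb R^4$'s in [DF].

**Lemma 3.1.** *There are a submanifold $P=P^0\subset\operatorname{int}C$ with simply connected complement, a manifold $P^1$ with $\partial P^1=\partial P^0$, and a framed link $\mu\subset\partial P$ such that:*

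1. *replacing $P^0$ by $P^1$ turns $C$ into $C'$, relative to the boundary;*
2. *$P^0$ and $P^1$ are homeomorphic relative to the boundary;*
3. *$P^0\cup h_\mu$ and $P^1\cup h_\mu$ are both diffeomorphic to the 4-ball.*

*Proof.* Give the h-cobordism a handle decomposition with only 2- and 3-handles. Its middle level contains framed spheres $a_i$ and $b_i$ with $a_i\cdot b_l=\delta_{il}$. Surgery on the $a_i$ gives $C$, and surgery on the $b_i$ gives $C'$.

Apply Casson's construction ([C], [F, §3], [GS, §9.3]) in the interior of the middle level. After finger moves, it pairs the excess intersections by framed Whitney circles and attaches disjoint Casson towers of any prescribed height to them. The union $\Omega$ of the towers with a neighborhood of the spheres has simply connected complement. Take height six, and add 1-handles if necessary to make $\Omega$ connected. Let $P^0$ and $P^1$ be the results of surgering $\Omega$ along the $a_i$ and the $b_i$ respectively. This gives (1).

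By Freedman [F], a six-stage tower contains a topological 2-handle with the same framed attaching circle. So topological Whitney moves inside $\Omega$ make the two sets of spheres geometrically dual. The two surgeries then agree, which gives (2).

Attaching 2-handles along the standard top-stage circles turns each tower into a smooth 2-handle. By Lemma 2.2, $\Omega$ becomes a union of copies of $S^\circ$ and 1-handles. In it, the $a_i$ are isotopic to the first factors and the $b_i$ to the second factors. Attach further 2-handles to cancel the superfluous 1-handles. Their attaching circles can be isotoped into $\partial\Omega$. Either surgery now gives a ball, which proves (3). ∎

By (3), $P$ is the exterior of disjoint proper discs in a ball, so $H^2(P)=0$. Let $\tau$ be the family on $P$ over $S^0=\{0,1\}$ with fibers $P^0$ and $P^1$, and let $B=P\cup h_\mu$. Every diffeomorphism of $S^3$ extends over the ball by Cerf's theorem. Hence $\tau$, viewed as a family on $B$, extends to a family $\bar\tau$ over $D^1=[0,1]$.

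**The Stein domain $U$.** Since $\mathrm{tb}(\gamma)=0$, clasping $\gamma$ with its Legendrian push-off realizes its untwisted positive Whitehead double with $\mathrm{tb}=1$. This double is slice in $C'$. Let $U$ be obtained from $C$ by attaching 2-handles along:

* the Whitehead double, with framing $0$;
* a meridian of the double, with framing $-2$;
* a Hopf link in a separate Darboux ball, with framings $-2$ and $-3$.

All these framings can be realized as $\mathrm{tb}-1$, so $U$ is Stein. Both $U$ and $U\setminus P$ are simply connected. The Hopf link gives embedded spheres of squares $-2$ and $-3$ that meet once.

Let $U'$ be the result of replacing $P^0$ by $P^1$ in $U$. In $U'$, the first two handles give spheres of squares $0$ and $-2$ that meet once. Their neighborhood is $S^\circ$. Thus, for some $U''$,
$$U'\cong U''\#S,\qquad U\#S\cong U'\#S\cong U''\#2S. \tag{3.1}$$
So one summand $S$, together with enough copies of $U$, produces as many summands $S$ as we like. This lets us slice an arbitrary link while lowering the formal dimension by only one.

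**Lemma 3.2.** *Let $Y$ be simply connected, and let $L\subset\partial Y$ be a framed link with $m\ge1$ components. Form, away from $L$, the boundary sum*
$$Y^+=Y\,\natural\,(\natural^{2m+1}U)\,\natural\,S^\circ .$$
*Then $L$ bounds disjoint framed embedded discs $\Delta_1,\dots,\Delta_m\subset Y^+$ such that:*

1. *each $\Delta_i$ has zero intersection number with every class in $H_2(S^\circ)$;*
2. *for each $i$, some embedded sphere disjoint from $S^\circ$ meets $\Delta_i$ transversely once and misses the other discs.*

*Proof.* Write $Y^+=Y\natural(\natural^mU)\natural G$, where $G=(\natural^{m+1}U)\natural S^\circ$. Applying (3.1) repeatedly shows that $G$ contains a punctured $\#(m+2)S$.

Project a basis of $H_2(S^\circ)$ orthogonally to the unimodular lattice $H_2(\#(m+2)S)$, obtaining vectors $x$ and $y$. By Wall [W], for $l\ge2$ the isometry group of $H_2(\#lS)$ is transitive on primitive vectors of a given square, and every isometry is induced by a diffeomorphism. So we can move $x$ into the first summand, and then the remaining component of $y$ into the second. It follows that $G$ contains disjoint copies $S^\circ_1,\dots,S^\circ_m$ of $S^\circ$ whose homology is orthogonal to $H_2(S^\circ)$.

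Span $L$ by immersed discs in $Y$. Tube the $i$th disc into the $(-2)$-sphere or the $(-3)$-sphere of the $i$th copy of $U$ outside $G$, choosing the one that makes the normal Euler number even. The other sphere meets the resulting disc once. These discs and spheres miss $G$. Now apply Lemma 2.1 using $S_1^\circ,\dots,S_m^\circ$. ∎

## 4. Joins

Let $\xi$ be a family on $E$ over $S^j$, where $j\ge0$. Suppose that on $V=E\cup h_L$ it extends to a family $\bar\xi$ over $D^{j+1}$.

Let $V\subset\operatorname{int}A$. Call an embedding $e:B\to\operatorname{int}A$ *admissible* if
$$e(B)\cap E=\emptyset\qquad\text{and}\qquad e(P)\cap V=\emptyset .$$
Thus $e(B)$ and $V$ may meet only in their 2-handles. Define the *join* $\xi*_e\tau$ to be the following family on $A$ over $S^{j+1}=\partial(D^{j+1}\times D^1)$:
$$\xi*_e\tau=\begin{cases}\bar\xi\times\tau\ \text{ on }V\sqcup e(P)&\text{over }D^{j+1}\times S^0,\\[2pt] \xi\times\bar\tau\ \text{ on }E\sqcup e(B)&\text{over }S^j\times D^1.\end{cases}$$
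Both parts restrict to $\xi\times\tau$ over $S^j\times S^0$, so they fit together.

**Lemma 4.1.**

1. *If $e$ is isotopic through admissible embeddings to one missing $V$, then $\xi*_e\tau$ extends over $D^{j+2}$.*
2. *For every admissible $e$, the join extends over $D^{j+2}$ as a topological family.*
3. *Suppose that $e(B)\cap V=\emptyset$, and that $S^\circ\subset A$ misses $E\cup e(P)$. Then $Re$ is admissible, and $\xi*_{Re}\tau$ is bordant to $\xi\times\tau\times\rho$.*

*Proof.* (1) An admissible isotopy gives a family over $S^{j+1}\times[0,1]$. When $e(B)$ misses $V$, the family $\bar\xi\times\bar\tau$ is an extension over the disc.

(2) By Lemma 3.1(2), $\tau$ extends to a topological family $\tau'$ on $P$ over $D^1$. Viewed on $B$, the families $\tau'$ and $\bar\tau$ have the same ends. Since $B$ is a ball, they are isomorphic relative to their ends by the Alexander trick. So topologically we may replace $\bar\tau$ by $\tau'$ in the definition of the join. As $e(P)$ misses $V$, the family $\bar\xi\times\tau'$ is then an extension over the disc.

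(3) The embedding $Re$ is admissible because $R$ fixes $E\cup e(P)$. Put $\Lambda=S^j\times S^0$. Every fiber over $\Lambda$ contains $S^\circ$, so $R$ is an automorphism of $\xi\times\tau$.

Over $S^j\times D^1$, the family defined using $e$ is isomorphic to the one defined using $Re$. The isomorphism is $R$ on $A\setminus(E\cup e(B))$ and the identity on the inserted fibers of $\xi$ and $\bar\tau$. Over $\Lambda$ it restricts to the automorphism $R$. Hence $\xi*_{Re}\tau$ is obtained from $\xi*_e\tau$ by cutting the base along $\Lambda$ and regluing by $R$.

Pull $\xi*_e\tau$ back to $S^{j+1}\times[0,1]$. Remove from the base an open tubular neighborhood of $\Lambda\times\{\frac12\}$. Then cut along what remains of $\Lambda\times[\frac12,1]$ and reglue by $R$. The resulting family restricts to:

* $\xi*_e\tau$ over $S^{j+1}\times\{0\}$;
* $\xi*_{Re}\tau$ over $S^{j+1}\times\{1\}$;
* $\xi\times\tau\times\rho$ over the new boundary $\Lambda\times S^1$.

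Cap off the first of these with $\bar\xi\times\bar\tau$. ∎

**Remark 4.2.** Suppose that $A\subset Z$, that $H^2(E)=H^2(V)=0$, and that $c$ vanishes on $H_2(S^\circ)$. Then the bordism in (3) is marked. Indeed, before regluing it carries the canonical marking of a family on $V\sqcup e(B)$, and $R$ preserves the marking over $\Lambda$.

## 5. Proof of Theorem B

### 5.1 The induction

For each $j\ge0$ we construct a boundary sum $A_j$ of copies of $U$ and exactly $j$ copies $S^\circ_1,\dots,S^\circ_j$ of $S^\circ$. We also construct a submanifold $E_j\subset\operatorname{int}A_j$, a family $\xi_j$ on $E_j$ over $S^j$ with base-point fiber $E_j$, and a framed link $L_j\subset\partial E_j$. They will satisfy:

**(I1)** $H^2(E_j)=0$, and $A_j\setminus E_j$ is simply connected.

**(I2)** $V_j=E_j\cup h_{L_j}$ is a 1-handlebody, and on $V_j$ the family $\xi_j$ extends over $D^{j+1}$.

Start with $A_0=U$, $E_0=P_0=P$, $\xi_0=\tau$ and $L_0=\mu$.

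Given stage $j$, take a new copy of $U$, containing a copy $P_{j+1}$ of $P$. Apply Lemma 3.2 to the link $L_j\cup\mu$ in the boundary of the simply connected manifold
$$Y=(A_j\natural U)\setminus(E_j\sqcup P_{j+1}),$$
forming the boundary sums along $\partial(A_j\natural U)$. Put $A_{j+1}=Y^+\cup E_j\cup P_{j+1}$, and let $S^\circ_{j+1}$ be its new summand $S^\circ$.

Thickening the discs embeds $V_j$ in $A_{j+1}$, and gives a disjoint embedding $e:B\to A_{j+1}$ with $e(P)=P_{j+1}$. Let $R$ act on $S^\circ_{j+1}$. Perturb it so that every disc $\Delta$ spanning a component of $L_j$ is transverse to $R\Delta'$, for every disc $\Delta'$ spanning a component of $\mu$. Taking the handles thin, $V_j\cup Re(B)$ is a plumbing of $V_j\sqcup B$. Define
$$E_{j+1}=\text{a regular neighborhood of }V_j\cup Re(B),\qquad \xi_{j+1}=\xi_j*_{Re}\tau .$$

The difference $R\Delta'-\Delta'$ is a cycle in $S^\circ_{j+1}$. So Lemma 3.2(1) gives
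$$\Delta\cdot R\Delta'=\Delta\cdot\Delta'=0. \tag{5.1}$$
The plumbing points therefore come in pairs of opposite sign, and Lemma 2.2 applies.

*Proof of (I1).* By Lemma 2.2, $E_{j+1}$ is homotopy equivalent to a graph. Its complement is obtained from the simply connected manifold $Y^+$ by removing the discs $\Delta$ and $R\Delta'$, so its fundamental group is normally generated by their meridians. The spheres of Lemma 3.2(2) miss the support of $R$, so they are geometric duals to these discs. Hence all the meridians are null-homotopic.

*Proof of (I2).* Let $L_{j+1}$ consist of the Whitney circles of Lemma 2.2. Then $V_{j+1}$ is $V_j\sqcup B$ with 1-handles attached, so it is a 1-handlebody. Inside it, the Whitney moves isotope $Re(B)$ off $V_j$ through admissible embeddings. Lemma 4.1(1) gives the required extension.

This completes the induction.

### 5.2 The invariant is odd

Put $n=k+1$, and let $\alpha\in\pi_k\mathrm{Diff}_\partial(E_n)$ be the clutching class of $\xi_n$. By Lemma 4.1(2), applied with $A=E_n$, it is trivial in $\pi_k\mathrm{Homeo}_\partial(E_n)$.

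Attach one spare copy $U_*$ of $U$ to $S_n^\circ$ by boundary sum. Then $A_n\natural U_*=(\natural^rU)\#nS$ for some $r$. The Stein domain $\natural^rU$ embeds in a closed simply connected symplectic 4-manifold $X$ with $b^+(X)\ge2$ ([AO]; see [AY, §3]). Its canonical class $c$ has formal dimension zero, and $\mathrm{SW}(X,c)=\pm1$ by Taubes [T].

Put
$$Z=X\#nS\supset A_n\natural U_*,$$
and extend $c$ by zero. The formal dimension is now $-n$, and $b^+(Z)\ge n+2$.

For $0\le j\le n$, consider the family on $Z$
$$\mathcal Z_j=\xi_j\times\prod_{i=j+1}^n(\tau_i\times\rho_i),$$
where $\tau_i$ is $\tau$ on $P_i$ and $\rho_i$ is $\rho$ on $S^\circ_i$. These submanifolds are disjoint from each other and from $E_j$. The base has dimension $n$, and the family is canonically marked.

Apply Lemma 4.1(3) inside $A_{j+1}$, and multiply the bordism by the factors with $i>j+1$. By Remark 4.2, this gives a marked bordism from $\mathcal Z_{j+1}$ to $\mathcal Z_j$. Hence $\mathrm{FSW}(\xi_n)=\mathrm{FSW}(\mathcal Z_0)$.

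The base of $\mathcal Z_0$ is a disjoint union of $n$-tori, indexed by $\epsilon\in\{0,1\}^{n+1}$. Over the torus $\epsilon$, the family is $\rho\times\dots\times\rho$ on $X^\epsilon\#nS$. Here $X^\epsilon$ is obtained from $X$ by replacing each $P_i$ with $P^{\epsilon_i}$. By (SW2),
$$\mathrm{FSW}(\xi_n)=\sum_\epsilon\mathrm{SW}(X^\epsilon,c)\pmod 2 .$$

If $\epsilon\ne0$, then $X^\epsilon$ contains $U'$, so it has a summand $S$ by (3.1). Since $b^+(X^\epsilon)\ge2$, all its Seiberg–Witten invariants vanish by the connected sum theorem. Only $\epsilon=0$ contributes, and therefore
$$\mathrm{FSW}^{\mathbb Z}(\alpha)\ \text{ is odd.} \tag{5.2}$$

### 5.3 The surface

Let $u\in H_2(U_*)$ be the class of the $(-3)$-sphere. Since $c$ is characteristic, $c(u)$ is odd. Represent $4u$ by an immersed sphere in $U_*$. Its normal Euler number is even, because $(4u)^2$ is even.

Lemma 2.1 gives an embedded sphere in $S_n^\circ\natural U_*$ with trivial normal bundle and with homology class in $4u+H_2(S_n^\circ)$. Add two trivial handles to it. The result is a genus-two surface $\Sigma$, with neighborhood $T=\Sigma\times D^2$, such that
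$$|c(\Sigma)|=4|c(u)|>2=2g(\Sigma)-2. \tag{5.3}$$

The surface misses $E_{n-1}\cup P_n$. The discs $\Delta$ and $R\Delta'$ of the last inductive step miss $U_*$. They are also orthogonal to $H_2(S^\circ_n)$, by Lemma 3.2(1) and because $R$ preserves this subgroup. So each has zero intersection number with $\Sigma$.

After an isotopy of $\Sigma$, the union $V_{n-1}\cup Re(B)\cup T$ is a plumbing of $V_{n-1}\sqcup B\sqcup T$. By (5.1) and the preceding paragraph, its plumbing points come in pairs of opposite sign. Let $N\supset E_n$ be a regular neighborhood of this union, made connected by adding 1-handles if necessary.

By Lemma 2.2, $N\simeq\Sigma\vee S^1\vee\dots\vee S^1$. The same lemma embeds $N$ in a boundary sum of $\Sigma\times D^2$ with copies of $S^1\times D^3$, and this embeds in $S^4$. This proves (1). Part (2) already holds in $E_n$.

For (3), suppose that $\alpha^q$ restricts trivially to $\pi_k\mathrm{Emb}(T,Z)$. By the isotopy extension fibration, $\alpha^q$ is represented in $\pi_k\mathrm{Diff}(Z)$ by diffeomorphisms fixing $T$ pointwise. Then (SW3) and (5.3) give $q\cdot\mathrm{FSW}^{\mathbb Z}(\alpha)=0$. By (5.2), $q=0$. ∎

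## 6. Proof of Theorem A

For $0\le k\le n$, take $Z_k,N_k,\Sigma_k,T_k,\alpha_k$ from Theorem B, and put $N=N_0\natural\cdots\natural N_n$. This manifold is aspherical and embeds in $S^4$. By [PS], $\partial N$ has a flag triangulation $K$ with no induced 4-cycles.

Let $W$ be the right-angled Coxeter group of $K$. Let $\mathcal D=\bigcup_{w\in W}wN$ be the noncompact Davis manifold, obtained by reflecting $N$ in the cells dual to the vertices of $K$. We use the following facts ([D1], [D2], [DHHRS, §3]).

* $\mathcal D$ is a smooth aspherical manifold on which $W$ acts smoothly and properly, with fundamental domain $N$.
* $\mathcal D$ is exhausted by compact submanifolds, each of which is a boundary sum of finitely many chambers $wN$. The identification is standard outside a collar in each chamber. In particular, $H_2(\mathcal D)=\bigoplus_wH_2(wN)$.
* The subgroup $[W,W]$ has finite index, and acts freely preserving orientation.

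Put $M=\mathcal D/[W,W]$. Let $M'=\mathcal D/\Gamma$, where $\Gamma\subset[W,W]$ is normal and of finite index in $W$. Since $W$ is infinite and residually finite, the degree $d$ of $M'\to M$ can be arbitrarily large. The closed aspherical manifold $M'$ has $[W:\Gamma]\ge d$ chambers.

### 6.1 Independence

For $w\in W/\Gamma$, let $\alpha_{k,w}\in\pi_k\mathrm{Diff}(M')$ be $\alpha_k$ on the chamber $w$ and the identity elsewhere. These classes commute and are topologically trivial. Put $\beta=\prod_w\alpha_{k,w}^{q_w}$.

**Claim.** If $\beta$ restricts trivially to $\pi_k\mathrm{Emb}(wT_k,M')$, then $q_w=0$.

*Proof.* Using the action of $W/\Gamma$, assume that $w=1$, and write $q=q_1$. The restriction of $\beta$ to $T_k$ is that of $\alpha_k^q$. Lift its based null-homotopy to $\mathcal D$, starting in the chamber $N$. Lifts of embeddings are embeddings.

If $k\ge1$, the lifted homotopy ends at the inclusion, because $S^k$ is connected. If $k=0$, it ends at the translate of the inclusion by some $g\in\Gamma$. Then $g[\Sigma_k]=[\Sigma_k]$ in $\bigoplus_wH_2(wN)$, and this class is nonzero, so $g=1$. In both cases, $\alpha_k^q$ restricts trivially to $\pi_k\mathrm{Emb}(T_k,\mathcal D)$.

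The track of the null-homotopy is compact, so it lies in a finite boundary sum of chambers. This sum has the form $N_k\natural Q$, where $Q$ is a boundary sum of copies of the manifolds $\pm N_l$ and therefore embeds in $S^4$. So the sum embeds in $Z_k\#S^4=Z_k$, extending the given embedding of $N_k$ away from a collar. Hence $\alpha_k^q$ restricts trivially to $\pi_k\mathrm{Emb}(T_k,Z_k)$. By Theorem B(3), $q=0$. ∎

The $\alpha_{k,w}$ therefore freely generate an abelian group of rank $[W:\Gamma]$.

By general position, a regular neighborhood of a graph can be isotoped off all the $wT_k$. So the Claim also shows that no nontrivial element of this group is supported in such a neighborhood.

### 6.2 Pseudo-isotopy

We show that any topologically trivial class in $\pi_k\mathrm{Diff}(M')$ has finite order in $\pi_k\widetilde{\mathrm{Diff}}(M')$.

Represent the class by a diffeomorphism $f$ of $M'\times D^k$. A topological null-homotopy gives a homeomorphism $H$ of $J=M'\times D^k\times[0,1]$. It equals $f\times\mathrm{id}$ near the top and the identity near the rest of the boundary.

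Since $\dim J\ge5$, isotopy classes of smooth structures on $J$ relative to the boundary correspond to $[J/\partial J,\mathrm{Top}/\mathrm O]$, by [KS]. This is a group under stacking in the last coordinate. It is finite because the homotopy groups of $\mathrm{Top}/\mathrm O$ are finite.

Let $p$ be the order of the structure pulled back by $H$. Stack the homeomorphisms $(f^i\times\mathrm{id})\circ H$ for $0\le i<p$. The result pulls the standard structure back to one isotopic to it, so it is isotopic relative to the boundary to a diffeomorphism. That diffeomorphism is a smooth pseudo-isotopy from the identity to $f^p$.

Replacing the $\alpha_{k,w}$ by suitable nonzero powers, we obtain $\mathbb Z^d\subset\mathcal E_k(M')$.

### 6.3 Hyperbolicity

The group $\pi=\pi_1(N)$ is a free product of genus-two surface groups and a free group, so it is hyperbolic. Let $\widetilde K$ be the preimage of $K$ in the universal cover of $N$. As a covering of $K$, it is locally finite and flag, and has no induced 4-cycles. Let $\widetilde W$ be its right-angled Coxeter group. Then $\pi_1(M)$ has finite index in $\widetilde W\rtimes\pi$ [D2, §11.1].

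This semidirect product acts on the Cayley graph of $\widetilde W$ with finitely many orbits of edges and finite edge stabilizers. The vertex stabilizers are conjugate to $\pi$. The graph is the 1-skeleton of a finite-dimensional CAT(0) cube complex with vertex links $\widetilde K$. It is therefore hyperbolic, by Gromov's no-square criterion [D2, Appendix I].

The graph is also *fine*, meaning that each edge lies in only finitely many embedded cycles of each length $\ell$. To see this, consider the generators used by such a cycle. They span a connected subgraph of $\widetilde K$, because an embedded cycle in the Cayley graph of a free product uses only one factor. This subgraph has at most $\ell$ vertices and contains the label of the given edge. By local finiteness, there are finitely many possibilities.

By Bowditch's definition [Bo], $\widetilde W\rtimes\pi$ is hyperbolic relative to $\pi$. Since $\pi$ is hyperbolic, so is $\widetilde W\rtimes\pi$ [O], and hence so is $\pi_1(M)$. This completes the proof of Theorem A. ∎
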